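\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\hC}{\widehat{\mathcal C}}

\title[Minimizing weak solutions on toric manifolds]{A short proof of the existence of minimizing weak solutions for extremal metrics on toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Zhou and Zhu: if the modified
$K$-energy of a toric manifold is proper, then it has a minimizer among convex
functions on the moment polytope. The point is that the Hessians of a
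minimizing sequence form a Cauchy sequence. This replaces both the
semi-continuity theorem and the boundary estimates of the original proof.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Calabi's extremal metrics ([Ca]) are the critical points of the modified
$K$-energy. On a toric manifold, Donaldson's formula ([D1]) turns this energy
into a convex functional of convex functions on a polytope, and one may look
for weak extremal metrics by minimizing it. Zhou and Zhu showed in [ZZ2] that a
minimizer exists when the energy is proper. The purpose of this paper is to
give a short proof of their theorem.

Let $M$ be a compact toric manifold of dimension $n$, acted on by
$T\cong(\mathbb C^*)^n$, and let $G_0\cong (S^1)^n$ be the maximal compact
subgroup of $T$. Fix a $G_0$-invariant K\"ahler form $\omega_g$, put
$V=\int_M\omega_g^n$, and let $\mathcal M_{G_0}$ be the set of smooth
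$G_0$-invariant functions $\phi$ with
$\omega_\phi=\omega_g+\sqrt{-1}\partial\bar\partial\phi>0$. The modified
$K$-energy $\mu$ is determined by $\mu(0)=0$ and
$$\frac{d}{dt}\mu(\phi_t)=-\frac1V\int_M\dot\phi_t\,
\big(R(\omega_{\phi_t})-\bar R-\theta_X(\omega_{\phi_t})\big)\,\omega_{\phi_t}^n .$$
Here $R$ is the scalar curvature, $\bar R$ is its average, and $\theta_X$ is the
potential, with mean zero, of the extremal vector field $X$. Recall also
Aubin's functional
$$I(\phi)=\frac1V\int_M\phi\,(\omega_g^n-\omega_\phi^n)\ge0 .$$

\begin{defi}[{[ZZ1], [ZZ2]}]\label{def}
We say that $\mu$ is proper on $\mathcal M_{G_0}$ modulo $T$ if, for some
continuous function $p$ on $\mathbb R$ with $p(t)\to+\infty$ as $t\to+\infty$,
$$\mu(\phi)\ge\inf_{\tau\in T}p(I(\phi_\tau)),\quad\forall~\phi\in\mathcal M_{G_0},$$
where $\omega_{\phi_\tau}=\tau^*\omega_\phi$.
\end{defi}

Let $P\subset\mathbb R^n$ be the open moment polytope, translated so that
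$0\in P$. The Legendre transformation identifies $\mathcal M_{G_0}$ with a set
$\cC$ of convex functions on $P$, and $\mu$ corresponds to
\begin{equation}\label{F}
\cF(u)=-\int_P\log\det(D^2u)\,dx+L(u),\qquad
L(u)=\int_{\partial P}u\,d\sigma-\int_PAu\,dx .
\end{equation}
Here $A=\bar R+\theta_X$ is an affine function on $P$, and $d\sigma$ is
described in Section 1. The Euler--Lagrange equation of $\cF$ is Abreu's equation
\begin{equation}\label{abreu}
-u^{ij}_{ij}=A\quad\text{in }P .
\end{equation}
A convex function $u$ is called normalized if $u\ge u(0)=0$. Let $\tC$ consist
of the normalized elements of $\cC$, and let $\cC_\star$ be the set of locally
uniform limits in $P$ of sequences $u_k\in\tC$ with
$\sup_k\int_{\partial P}u_k\,d\sigma<\infty$. For $u\in\cC_\star$, one reads
\eqref{F} with the almost everywhere defined Hessian $\partial^2u$ in place of
$D^2u$, and with radial limits as boundary values. In the terminology of [ZZ2],
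a weak solution of \eqref{abreu} in the sense of convex functions is a critical
point of $\cF$ in $\cC_\star$ at which $\cF$ is finite.

We shall prove the main theorem of [ZZ2] in the following form.

\begin{theo}[Zhou--Zhu]\label{main}
Assume that $\mu$ is proper on $\mathcal M_{G_0}$ modulo $T$. Then $\cF$ is well
defined on $\cC_\star$, with values in $(-\infty,+\infty]$, and there is
$u_\infty\in\cC_\star$ such that
$$\cF(u_\infty)=\inf_{\cC_\star}\cF=\inf_{\cC}\cF\in\mathbb R .$$
In particular, $u_\infty$ is a minimizing weak solution of \eqref{abreu}.
Every minimizing sequence in $\tC$ has a subsequence converging locally
uniformly to such a solution.
\end{theo}

The proof in [ZZ2] establishes the lower semi-continuity of $\cF$, using
Monge--Amp\`ere measures in the interior and integration by parts near the
faces of $P$. Li, Zhou and Zhu extended this method to compactifications of Lie
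groups ([LZZ]). For the $K$-energy of a uniformly $K$-stable polarized toric
manifold, Berman obtained another proof from the pluripotential theory of
finite energy metrics ([Be]). It is now also known that properness yields a
smooth extremal metric, by the a priori estimates of Chen and Cheng ([CC]) and
the work of He ([He]). That result is stronger and much deeper. None of these
results is used here.

Our proof imitates the classical proof of the projection theorem in Hilbert
space. If $u$ and $v$ almost minimize $\cF$, then a comparison with $(u+v)/2$
shows that $D^2u$ and $D^2v$ are close, in an integral sense, on the whole of
$P$. This gives both the bound on the boundary integrals and the passage to the
limit. The strict concavity of $\log\det$ has been used before for uniqueness
([D1], [Be]); we use a quantitative form of it for existence. What remains is
to see that passing from $\cC$ to $\cC_\star$ does not lower the infimum, and
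this follows from Fatou's lemma.

The paper is arranged as follows. Section 1 recalls the standard facts that we
need and translates properness to the polytope. Section 2 gives the lower bound
of $\cF$ on $\cC_\star$, and Section 3 the estimate for minimizing sequences.
In Section 4 we prove Theorem \ref{main} and note two properties of the solution.

\section{Modified $K$-energy on the polytope}

In this section, we fix the notation and prove two preliminary lemmas. Write
$$P=\{\ell_i>0,~i=1,\dots,d\},\qquad \ell_i(x)=\lambda_i-\langle l_i,x\rangle,
\qquad\lambda_i>0,$$
with $l_i\in\mathbb Z^n$ primitive, and let $|P|$ be the volume of $P$. On the
facet $\{\ell_i=0\}$, the measure $d\sigma$ is $|l_i|^{-1}$ times the Euclidean
measure. Put $u_P=\sum_i\ell_i\log\ell_i$.

On the open orbit, $\omega_g=\sqrt{-1}\partial\bar\partial\psi_0$, where
$\psi_0=\psi_0(y)$ is a convex function of the logarithmic coordinates
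$y\in\mathbb R^n$. For $\phi\in\mathcal M_{G_0}$ and $\psi=\psi_0+\phi$, the
moment map $D\psi:\mathbb R^n\to P$ is a diffeomorphism which pushes
$\omega_\phi^n/V$ forward to $dx/|P|$. The Legendre function of $\phi$ is
$$u_\phi(x)=\sup_y\,\big(\langle x,y\rangle-\psi(y)\big),$$
the supremum being attained where $D\psi(y)=x$. We set
$\cC=\{u_\phi\,|\,\phi\in\mathcal M_{G_0}\}$ and write $u_0$ for the Legendre
function of $\phi=0$. We quote two standard facts of toric geometry.

\begin{itemize}
\item[(T1)] ([Gui], [Ab]; see also [D2, \S2], [Ap, Chapter 2].) A function $u$
on $\bar P$ belongs to $\cC$ if and only if $u-u_P\in C^\infty(\bar P)$ and the
restrictions of $u$ to $P$ and to the relative interior of each face have
positive definite Hessian. In this case $\det(D^2u)\prod_i\ell_i$ extends to a
smooth positive function on $\bar P$.
\item[(T2)] ([D1, Proposition 3.2.8], [ZZ1, \S1].) There are constants $c_1>0$
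and $c_2$ such that $\mu(\phi)=c_1\cF(u_\phi)+c_2$ for all $\phi\in\mathcal M_{G_0}$.
\end{itemize}

By (T1), the set $\cC$ is convex and is stable under adding affine functions,
and $\log\det(D^2u)\in L^1(P)$ for $u\in\cC$. Throughout the paper,
$$m=\inf_{\cC}\cF,\qquad N(u)=\int_P\log\det(\partial^2u)\,dx,$$
so that $\cF=L-N$.

We also need two textbook facts about a convex function $v$ on $P$
([EG, \S\S6.3--6.4]). Let $\rho_h\ge0$ be a standard mollifier supported in
$B_h(0)$.

\begin{itemize}
\item[(C1)] On each compact $K\subset P$, both $\sup_K|v|$ and the Lipschitz
constant of $v$ are at most $C_K\int_P|v|\,dx$.
\item[(C2)] The distributional Hessian of $v$ is a matrix-valued Radon measure
whose absolutely continuous part has density $\partial^2v$. Hence, by Lebesgue
differentiation, $D^2(v*\rho_h)\to\partial^2v$ almost everywhere as $h\to0$.
\end{itemize}

The next lemma is the only place where properness is used. It is essentially in
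[ZZ1], and we include a proof.

\begin{lem}\label{proper}
Assume that $\mu$ is proper on $\mathcal M_{G_0}$ modulo $T$. Then
$m=\inf_{\tC}\cF>-\infty$, and for every $B$ the set
$\{u\in\tC\,|\,\cF(u)\le B\}$ is bounded in $L^1(P)$.
\end{lem}

\begin{proof}
Since $p$ is bounded below on $[0,\infty)$, (T2) gives $m>-\infty$. If $a$ is
affine and $u\in\cC$, then $\cF(u)+sL(a)=\cF(u+sa)\ge m$ for all
$s\in\mathbb R$. Thus $L(a)=0$, and $\inf_{\tC}\cF=m$.

Let $u=u_\phi\in\tC$ with $\cF(u)\le B$. By properness, there is $\tau\in T$ with
$I(\phi_\tau)\le C(B)$. Choose the additive constant in $\phi_\tau$ so that
$\sup_M\phi_\tau=0$, and let $w=u_{\phi_\tau}$. As $\tau$ acts on $y$ by a
translation, $w-u$ is affine. From $\phi_\tau\le0$ we get $w\ge u_0$. At
$x=D(\psi_0+\phi_\tau)(y)$ we also have
$$w(x)=\langle x,y\rangle-\psi_0(y)-\phi_\tau(y)\le u_0(x)-\phi_\tau(y).$$
Therefore
$$\frac1{|P|}\int_P|w-u_0|\,dx\le-\frac1V\int_M\phi_\tau\,\omega_{\phi_\tau}^n
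=I(\phi_\tau)-\frac1V\int_M\phi_\tau\,\omega_g^n .$$
The last term is uniformly bounded by Green's formula, because
$\Delta_g\phi_\tau\ge-n$ and $\sup_M\phi_\tau=0$. So $w$ is bounded in
$L^1(P)$. By (C1), $w(0)$ and $Dw(0)$ are bounded, and hence
$u=w-w(0)-\langle Dw(0),x\rangle$ is bounded in $L^1(P)$.
\end{proof}

If $v$ is a normalized convex function on $P$ and $z\in\partial P$, then $v(rz)$
is nondecreasing in $r\in[0,1)$, and we define $v(z)=\lim_{r\uparrow1}v(rz)$.
Consider the convex cone
$$\hC=\Big\{v\text{ convex and normalized on }P~\Big|~
\int_{\partial P}v\,d\sigma<\infty\Big\}.$$
On the cone over the $i$-th facet, with $x=rz$, we have
$dx=\lambda_ir^{n-1}dr\,d\sigma(z)$. It follows that
\begin{equation}\label{collar}
\int_{P\setminus rP}v\,dx\le C(1-r)\int_{\partial P}v\,d\sigma,
\quad\forall~v\in\hC,~0\le r<1 .
\end{equation}
In particular, $L$ is finite on $\hC$.

\begin{lem}\label{linear}
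Let $u_k\in\hC$ converge locally uniformly in $P$ to $u$, with
$\sup_k\int_{\partial P}u_k\,d\sigma<\infty$. Then $u\le\liminf u_k$ on
$\partial P$, $u\in\hC$, $u_k\to u$ in $L^1(P)$, and $L(u)\le\liminf L(u_k)$.
In particular, $\cC_\star\subset\hC$.
\end{lem}

\begin{proof}
For $z\in\partial P$ and $r<1$, we have $u(rz)=\lim u_k(rz)\le\liminf u_k(z)$.
Letting $r\to1$ gives the first claim. By Fatou's lemma,
$\int_{\partial P}u\,d\sigma\le\liminf\int_{\partial P}u_k\,d\sigma$, so
$u\in\hC$. Uniform convergence on each $r\bar P$, together with \eqref{collar},
gives convergence in $L^1(P)$. The inequality for $L$ follows.
\end{proof}

\section{Lower bound of $\cF$ on singular functions}

In this section, we show that $\cF$ makes sense on $\hC$ and is bounded below
there by $m$. As in [D1, \S3.3] and [ZZ2, \S2], we approximate by dilating,
mollifying, and restoring the boundary behavior. We need only an inequality,
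not the convergence of the energies, so no estimate is required.

\begin{prop}\label{lower}
Assume that $m>-\infty$. Then for every $v\in\hC$, the positive part of
$\log\det(\partial^2v)$ is integrable on $P$, and $\cF(v)\ge m$.
\end{prop}

\begin{proof}
For $\delta>0$, put
$$U_\delta=\sum_i\big[\ell_i\log\ell_i-(\ell_i+\delta)\log(\ell_i+\delta)\big].$$
This function is convex on $\bar P$, since $\frac1t-\frac1{t+\delta}>0$ for
$t>0$. Moreover $U_\delta-u_P\in C^\infty(\bar P)$, and $U_\delta\to0$ uniformly
as $\delta\to0$.

Suppose first that $v-\frac\epsilon2|x|^2$ is convex for some $\epsilon>0$. For
$0<r<1$, choose $h=h(r)\in(0,1-r)$ so small that $v_h=v*\rho_h$ is defined near
$r\bar P$ and $|v_h-v|\le1-r$ on $r\bar P$. Set
$$w_r(x)=r^{-2}v_h(rx)+U_{1-r}(x).$$
The first term is smooth on $\bar P$, with Hessian
$(D^2v_h)(rx)\ge\epsilon\,\mathrm{Id}$. Hence $w_r\in\cC$ by (T1). Since
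$D^2w_r(x)\ge(D^2v_h)(rx)$, we obtain
\begin{equation}\label{approx}
r^{-n}\int_{rP}\log\det(D^2v_h)\,dx\le N(w_r)\le L(w_r)-m .
\end{equation}
Let $r\to1$. On $\bar P$, the difference $w_r(x)-r^{-2}v(rx)$ tends to $0$
uniformly and $v(rx)$ increases to $v(x)$, so $L(w_r)\to L(v)$. The integrand on
the left of \eqref{approx} is at least $n\log\epsilon$, and it converges almost
everywhere to $\log\det(\partial^2v)$ by (C2). Fatou's lemma gives
$N(v)\le L(v)-m$.

For a general $v\in\hC$, apply this to $v+\frac\epsilon2|x|^2$:
$$\int_P\log\det(\partial^2v+\epsilon\,\mathrm{Id})\,dx
\le L(v)+\frac\epsilon2L(|x|^2)-m .$$
The integrand is bounded below, so it is integrable, and it dominates
$\log\det(\partial^2v)$. This proves the first claim. Letting $\epsilon\to0$,
we get $N(v)\le L(v)-m$.
\end{proof}

\section{Hessians of a minimizing sequence}

In this section, we prove the main estimate. For positive definite symmetric
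matrices $S$ and $S'$, let $e^{s_1},\dots,e^{s_n}$ be the eigenvalues of
$S^{-1/2}S'S^{-1/2}$, and put $d(S,S')=\max_i|s_i|$. Then
\begin{equation}\label{order}
e^{-d(S,S')}S\le S'\le e^{d(S,S')}S .
\end{equation}
Since $(1+e^s)/(2e^{s/2})=\cosh(s/2)$, we also have
\begin{equation}\label{gap}
\begin{aligned}
\log\det\frac{S+S'}2-\frac{\log\det S+\log\det S'}2
&=\sum_i\log\cosh\frac{s_i}2\\
&\ge\log\cosh\frac{d(S,S')}2 .
\end{aligned}
\end{equation}
Both quantities are familiar in matrix analysis: $d$ is the Thompson metric,
and the left side of \eqref{gap} is the $S$-divergence (see [Sr]).

\begin{prop}\label{cauchy}
Assume that $m>-\infty$, and let $u_k\in\cC$, $k\ge1$, satisfy
\begin{equation}\label{fast}
\cF(u_k)\le m+|P|\log\cosh(2^{-k}).
\end{equation}
Then there are functions $t_k\ge0$ on $P$ with $\int_Pt_k\,dx\le2^{2-k}|P|$ such
that, almost everywhere,
\begin{equation}\label{pinch}
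e^{-t_k}D^2u_k\le D^2u_j\le e^{t_k}D^2u_k,\quad\forall~j\ge k .
\end{equation}
If in addition $u_j\to u$ locally uniformly in $P$, then for every $k$,
\begin{equation}\label{limit}
\partial^2u\ge e^{-t_k}D^2u_k\quad\text{almost everywhere}.
\end{equation}
\end{prop}

\begin{proof}
Put $d_k=d(D^2u_k,D^2u_{k+1})$. Since $L$ is linear and
$(u_k+u_{k+1})/2\in\cC$, integrating \eqref{gap} gives
\begin{align*}
\int_P\log\cosh\frac{d_k}2\,dx
&\le\frac{\cF(u_k)+\cF(u_{k+1})}2-\cF\Big(\frac{u_k+u_{k+1}}2\Big)\\
&\le|P|\log\cosh(2^{-k}).
\end{align*}
The function $\log\cosh$ is convex and strictly increasing on $[0,\infty)$. By
Jensen's inequality, $\int_Pd_k\,dx\le2^{1-k}|P|$. Now take
$t_k=\sum_{i\ge k}d_i$. It has the stated integral bound, and \eqref{pinch}
follows by iterating \eqref{order}.

For the last claim, mollify the first inequality in \eqref{pinch}:
$$u_j*D^2\rho_h=(D^2u_j)*\rho_h\ge(e^{-t_k}D^2u_k)*\rho_h .$$
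As $j\to\infty$, the left side converges to $D^2(u*\rho_h)$. Then let $h\to0$,
using (C2) on the left and Lebesgue differentiation of the locally bounded
function $e^{-t_k}D^2u_k$ on the right. This gives \eqref{limit}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section, we combine the above results, and then record two properties
of the solution.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{proper}, $m=\inf_{\tC}\cF$ is finite. By Lemma \ref{linear} and
Proposition \ref{lower}, $\cF$ is well defined on $\cC_\star\subset\hC$ and is at
least $m$ there.

Let $u_k\in\tC$ be a minimizing sequence. It is bounded in $L^1(P)$ by Lemma
\ref{proper}. By (C1) and the Arzel\`a--Ascoli theorem, we may pass to a
subsequence which converges locally uniformly to a convex function $u_\infty$
and satisfies \eqref{fast}. From \eqref{pinch} we get
$N(u_k)\le N(u_1)+n\int_Pt_1\,dx$. Therefore
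$$\int_{\partial P}u_k\,d\sigma=\cF(u_k)+N(u_k)+\int_PAu_k\,dx\le C,$$
which shows that $u_\infty\in\cC_\star$. By \eqref{limit},
\begin{equation}\label{logdet}
\log\det(\partial^2u_\infty)\ge\log\det(D^2u_k)-nt_k\quad\text{almost everywhere}.
\end{equation}
Integrating \eqref{logdet} gives $N(u_\infty)\ge\limsup N(u_k)$, while Lemma
\ref{linear} gives $L(u_\infty)\le\liminf L(u_k)$. Thus
$$m\le\cF(u_\infty)\le\lim_{k\to\infty}\cF(u_k)=m .$$
So $u_\infty$ has finite energy and minimizes $\cF$ on $\cC_\star$. In
particular it is a critical point, and hence a weak solution.
\end{proof}

\begin{rem}
The proof shows that $u_\infty$ minimizes $\cF$ on all of $\hC$. So the theorem
also holds for any class between $\cC_\star$ and $\hC$, such as the one obtained
by asking only for convexity in (T1) when defining $\cC_\star$.
\end{rem}

The criticality of $u_\infty$ can be written out explicitly.

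\begin{prop}
Let $(u^{ij})=(\partial^2u_\infty)^{-1}$. For every $v\in\hC$, with
$(v_{ij})=\partial^2v$,
$$\int_Pu^{ij}v_{ij}\,dx\le\int_{\partial P}v\,d\sigma-\int_PAv\,dx,$$
and equality holds for $v=u_\infty$.
\end{prop}

\begin{proof}
The matrix $\partial^2u_\infty$ is invertible almost everywhere by
\eqref{limit}. For $s>0$, the inequality $\cF(u_\infty+sv)\ge\cF(u_\infty)$ reads
$$\int_P\frac1s\log\det\big(\mathrm{Id}+s(\partial^2u_\infty)^{-1}\partial^2v\big)\,dx\le L(v).$$
The integrand is nonnegative and tends to $u^{ij}v_{ij}$ as $s\to0$, so Fatou's
lemma gives the inequality. Finally,
$$\cF(su_\infty)=sL(u_\infty)-n|P|\log s-N(u_\infty)$$
is smallest at $s=1$. Hence $L(u_\infty)=n|P|$, which is the claimed equality.
\end{proof}

We also recover the convergence of boundary values in [ZZ2, Proposition 4.1],
together with the strong convergence of the nonlinear term.

\begin{prop}
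Along the subsequence chosen in the proof of Theorem \ref{main}, we have
$u_k\to u_\infty$ in $L^1(\partial P)$ and
$\log\det(D^2u_k)\to\log\det(\partial^2u_\infty)$ in $L^1(P)$.
\end{prop}

\begin{proof}
Put $f_k=(u_k-u_\infty)|_{\partial P}$ and
$g_k=\log\det(\partial^2u_\infty)-\log\det(D^2u_k)$. Then
$$\int_{\partial P}f_k\,d\sigma+\int_Pg_k\,dx
=\cF(u_k)-\cF(u_\infty)+\int_PA(u_k-u_\infty)\,dx\to0 .$$
The negative part of $f_k$ is at most $u_\infty$ and tends to $0$ almost
everywhere, by Lemma \ref{linear}. The negative part of $g_k$ is at most $nt_k$,
by \eqref{logdet}. So both negative parts tend to $0$ in $L^1$, and by the
identity above the positive parts do too.
\end{proof}

\begin{thebibliography}{LZZ}

\bibitem[Ab]{Ab} M. Abreu, \emph{K\"ahler geometry of toric manifolds in
symplectic coordinates}, in Symplectic and Contact Topology: Interactions and
Perspectives, Fields Inst. Commun. 35, Amer. Math. Soc., 2003, 1--24.

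\bibitem[Ap]{Ap} V. Apostolov, \emph{The K\"ahler geometry of toric manifolds},
arXiv:2208.12493.

\bibitem[Be]{Be} R. J. Berman, \emph{On the strict convexity of the K-energy},
arXiv:1710.09075.

\bibitem[Ca]{Ca} E. Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on
Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982,
259--290.

\bibitem[CC]{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature
K\"ahler metrics, I and II}, J. Amer. Math. Soc. 34 (2021), 909--936 and 937--1009.

\bibitem[D1]{D1} S. K. Donaldson, \emph{Scalar curvature and stability of toric
varieties}, J. Differential Geom. 62 (2002), 289--349.

\bibitem[D2]{D2} S. K. Donaldson, \emph{Interior estimates for solutions of
Abreu's equation}, Collect. Math. 56 (2005), 103--142.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

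\bibitem[Gui]{Gui} V. Guillemin, \emph{Kaehler structures on toric varieties},
J. Differential Geom. 40 (1994), 285--309.

\bibitem[He]{He} W. He, \emph{On Calabi's extremal metric and properness},
arXiv:1801.07636.

\bibitem[LZZ]{LZZ} Y. Li, B. Zhou and X. Zhu, \emph{K-energy on polarized
compactifications of Lie groups}, arXiv:1701.00306.

\bibitem[Sr]{Sr} S. Sra, \emph{Positive definite matrices and the
S-divergence}, arXiv:1110.1773.

\bibitem[ZZ1]{ZZ1} B. Zhou and X. Zhu, \emph{Relative $K$-stability and modified
$K$-energy on toric manifolds}, Adv. Math. 219 (2008), 1327--1362;
arXiv:math/0603237.

\bibitem[ZZ2]{ZZ2} B. Zhou and X. Zhu, \emph{Minimizing weak solutions for
Calabi's extremal metrics on toric manifolds}, Calc. Var. Partial Differential
Equations 32 (2008), 191--217; arXiv:math/0611099.

\end{thebibliography}

\end{document}
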